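\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fid}{\operatorname{Fid}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normf}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
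\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Circuits for Clipped Matrix Product Operators\\
and Applications to Agnostic Process Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A state of a spin chain with little entanglement can be prepared by a small
circuit and learned in polynomial time. We prove that the same is true of
unitary operators, with error measured on average over inputs. We obtain:
(1) a polynomial-size circuit that approximates the contraction nearest to any
matrix product operator (MPO) of polynomially bounded normalized Frobenius norm,
with no assumption on its operator norm or its Schmidt coefficients;
(2) polynomial-size circuits for all unitaries whose R\'enyi operator
entanglement of some fixed order $\alpha<1$ is logarithmic, and a counterexample
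for $\alpha=1$; and
(3) an \emph{agnostic} learning algorithm for unitaries of bond dimension $D$ on
$N$ qubits. Given access to an arbitrary channel, the algorithm runs in time
$\poly(N,D,1/\eps)$ and outputs a circuit that fits the channel as well as the
best such unitary, up to an additive $\eps$.

Earlier circuit constructions required an exactly unitary and well-conditioned
MPO. Earlier agnostic learners that apply to this class return a description of
a Choi vector, which need not correspond to a physical operation. Our learner
competes in particular with all one-dimensional circuits of logarithmic depth.
It also finds, for an unknown noise channel, a recovery circuit whose
entanglement fidelity is within $\eps$ of that of the best matrix product
channel of a given bond dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about a basic question on one-dimensional quantum systems: if a
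unitary has little operator entanglement across every cut of the chain, can it be
\emph{implemented} efficiently, and can it be \emph{learned} efficiently? Such a
unitary is close to a matrix product operator (MPO), so it has a short classical
description. The difficulty is to turn that description into something that a
quantum computer can apply to an unknown input. We answer both questions
affirmatively for the usual average-case measure of error, the entanglement
fidelity. The paper contains three results.
\begin{itemize}
\item A compiler that takes an MPO and outputs a polynomial-size circuit for its
\emph{clipping}, the operator obtained by lowering to one all singular values
larger than one (Theorem~\ref{thm:clip}).

\item A circuit of fidelity $F^2-\eps$ for every unitary that has fidelity $F$
with an MPO (Theorem~\ref{thm:fid}), and hence a polynomial-size circuit for
every unitary with logarithmic R\'enyi operator entanglement of order $\alpha<1$
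(Corollary~\ref{cor:area}). Both the value $F^2$ and the range of $\alpha$ are
best possible (Proposition~\ref{prop:lower}).

\item An agnostic learner for these unitaries whose output is a circuit and whose
running time is polynomial in the number of sites, the bond dimension and the
inverse accuracy (Theorem~\ref{thm:learn} and Corollaries~\ref{cor:apt}
and~\ref{cor:recovery}).
\end{itemize}

For states, the corresponding theory is well developed. A bound on the R\'enyi
entanglement of order $\alpha<1$ gives an approximation by a matrix product state
(MPS) \cite{VC06,SWVC08}, and every MPS is prepared by a sequential circuit
\cite{Schon05}. MPS can be learned from copies \cite{Cramer10}. They can even be
learned agnostically, that is, with no assumption on the unknown state: Bakshi
et al.\ \cite{Bakshi25} gave a polynomial-time improper learner, and Cedillo
Vayson de Pradenne and Cotler \cite{CC26} recently gave a proper one whose
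running time is polynomial for fixed bond dimension and accuracy.

The operator entanglement of a unitary is the entanglement of its Choi vector
\cite{Zanardi01}, so the approximation step carries over to operators unchanged
(see also \cite{Dowling26}). The implementation step does not. A copy of the Choi
state lets one apply the unitary by gate teleportation, but only with
exponentially small success probability. Dilating each tensor of an MPO to a
unitary \cite{NM24} meets a similar obstacle, because the normalization is a
product with one factor for each site.

The closest work on implementation is that of Styliaris, Trivedi and Cirac
\cite{STC25}. They ask for the circuit complexity of matrix product unitaries,
which are the MPOs that are exactly unitary, beyond the case of quantum cellular
automata treated in \cite{CPSV17}. For $N$ sites and bond dimension $D$ they
obtain depth $O(N^\beta\poly D)$ with $\beta\le1+\log_2(\sqrt D/s_{\min})$, where
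$s_{\min}$ is the least nonzero Schmidt coefficient. This bound is polynomial
when $D$ and $1/s_{\min}$ are bounded. Their construction relies on exact
unitarity, which is lost when a unitary is truncated to an MPO. Our circuits have
size polynomial in $N$ and $D$ jointly, independently of $s_{\min}$, and the MPO
need not be unitary. On the other hand their circuits are exact, whereas ours are
correct on average. For the problems studied here this is unavoidable
(Section~\ref{sec:average}).

On the learning side, shallow circuits can be learned when the unknown process is
promised to be one \cite{Huang24}, and tensor network models of processes have
been fitted variationally \cite{Torlai23}. Wadhwa, Lewis, Kashefi and Doosti
\cite{WLKD24} introduced agnostic process tomography, in which the unknown channel
is arbitrary, with the aim of replacing a complex process by one that is cheap to
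run. They give efficient algorithms for Pauli channels, juntas, low-degree
channels and related classes, and a computationally inefficient one for circuits
of bounded size. They also show that an agnostic state learner can be applied to
the Choi state. Together with \cite{Bakshi25} or \cite{CC26}, this is the best
approach we know of for matrix product unitaries. It returns an MPS that need not
be the Choi vector of any physical operation; the same drawback is pointed out for
Clifford unitaries in \cite{Dutt26}. We know of no earlier polynomial-time
algorithm that returns a circuit with error $\mathrm{opt}+\eps$, even for the
smaller class of one-dimensional circuits of logarithmic depth.

Several known tools enter the proofs. We write MPOs in the canonical form of
Vidal \cite{Vidal03} with each singular value divided equally between the two
sides of its cut, as in the singular value automata of Balle, Panangaden and
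Precup \cite{BPP15}. Expressing a matrix product as a block of an inverse is a
standard device in quantum algorithms \cite{Berry14}. Bounding the error of a
truncated inverse by the norms of solutions is in the spirit of the effective
spectral gap lemma \cite{LMRSS11} and of the linear system solvers of
\cite{DLS26}. The learner uses the MPS learning sweep of \cite{Bakshi25} inside a
Frank--Wolfe iteration \cite{Jaggi13}, much as weak learners are used in agnostic
boosting \cite{KK09}. Its convex program has an auxiliary density matrix of the
kind that appears in the theory of optimal recovery \cite{KSL08,BO10}. What we add
is a trace-norm approximation of an arbitrary MPO by an efficiently encoded
operator, and a concave objective for which clipping is a rounding procedure with
arbitrarily small loss.

Section~\ref{sec:background} fixes notation and lists the known facts we use.
Section~\ref{sec:clip} constructs the circuit for a clipped MPO, and
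Section~\ref{sec:area} applies it to unitaries of low operator entanglement.
Section~\ref{sec:learn} presents the learner, two of whose subroutines are
analyzed in Appendix~\ref{sec:proofs}. Section~\ref{sec:discuss} shows in which
respects the results cannot be improved, and Section~\ref{sec:conclusion} lists
the questions that remain.

\section{Background}\label{sec:background}

\subsection{Notation for Operators}

We work on a chain of $N$ sites. Each site consists of one or more qubits and has
dimension at most $d$. The Hilbert space of the chain is $\cH$, and
$\Delta=\dim\cH$. We write $\norm X$ for the operator norm and $\normf X$ for the
Frobenius norm, and call $X$ a \emph{contraction} if $\norm X\le1$. For operators
on $\cH$, and for rectangular block matrices of such operators, we use the
normalized quantities
\[
\ip XY=\frac{\tr X^\dagger Y}{\Delta},\qquad
\norm X_2=\ip XX^{1/2},\qquad
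\norm X_1=\frac{\tr\sqrt{X^\dagger X}}{\Delta}\enspace.
\]
H\"older's inequality gives $|\ip XY|\le\norm X\norm Y_1$ and
$\norm{XQY}_1\le\norm X_2\norm Q\norm Y_2$. A \emph{stack} of height $m$ is an
operator $X=\sum_j\ket j\otimes X_j$ from $\cH$ to $\C^m\otimes\cH$, and the $X_j$
are its \emph{components}. Scalar matrices act on stacks through the index $j$. A
stack that is a contraction has $\norm X_2\le1$.

If $X=\sum_ix_iu_iv_i^\dagger$ is a singular value decomposition and $p$ is an odd
function, we put $p[X]=\sum_ip(x_i)u_iv_i^\dagger$. We also put
\[
\clip(X)=\sum_i\min\{x_i,1\}\,u_iv_i^\dagger,\qquad
\dist(X)=\norm{X-\clip(X)}_2\enspace.
\]
The map $\clip$ is the nearest-point projection onto the convex set of
contractions. It therefore has two properties common to all projections onto
closed convex sets \cite{BC11}. First, $\dist^2$ is differentiable, and its
gradient $2(X-\clip(X))$ is $2$-Lipschitz. Second,
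$\norm{\clip X-\clip Y}_2^2\le\re\ip{\clip X-\clip Y}{X-Y}$. Since
$\norm{\clip X-\clip Y}\le2$, the second property implies
\begin{equation}\label{eq:firm}
\norm{\clip(X)-\clip(Y)}_2^2\le2\norm{X-Y}_1\enspace.
\end{equation}

\subsection{Matrix Product Operators, Channels, and Circuits}

\emph{Cut $k$} separates the sites up to $k$ from the others. The \emph{bond
dimension} of a vector on a chain is its largest Schmidt rank across a cut. Vectors
of small bond dimension are stored as MPS. Linear combinations, inner products and
Schmidt decompositions of MPS are computable in polynomial time, and bond
dimension is subadditive. A unit MPS is prepared, with clean ancillas, by a
circuit computable in polynomial time \cite{Schon05}. If a vector $v$ has Schmidt
coefficients $s_{k,1}\ge s_{k,2}\ge\cdots$ across cut $k$, then by
\cite[Theorem~2.2]{Oseledets11} there is a vector $\tilde v$ of bond dimension at
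most $D$ with
\begin{equation}\label{eq:trunc}
\norm{v-\tilde v}^2\le\sum_k\sum_{a>D}s_{k,a}^2\enspace.
\end{equation}

Let $\ket\Omega=\Delta^{-1/2}\sum_x\ket x\ket x$. The \emph{Choi vector} of $X$ is
$\ket X=(X\otimes I)\ket\Omega$, so that $\langle X|Y\rangle=\ip XY$. We regard it
as a vector on a chain whose $k$th site holds both copies of site $k$. For a stack,
the index $j$ is placed on an additional site $0$. The bond dimension and the
Schmidt coefficients of $X$ are those of $\ket X$, and an MPO is an operator given
by an MPS for its Choi vector. The \emph{operator entanglement} of order $\alpha$
of a unitary $U$ is
\[
E_\alpha(U)=\max_k\frac1{1-\alpha}\ln\sum_as_{k,a}^{2\alpha}\enspace,
\]
with the von Neumann entropy at $\alpha=1$. The next lemma is the estimate of
Verstraete and Cirac, applied to a Choi vector.

\begin{lemma}[\cite{VC06}]\label{lem:renyi}
Let $0<\alpha<1$, $\eta>0$ and $E_\alpha(U)\le E$. There is an operator $\tilde U$
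of bond dimension at most $D=\lceil e^E(N/\eta)^{\alpha/(1-\alpha)}\rceil$ with
$\norm{U-\tilde U}_2^2\le\eta$.
\end{lemma}
\begin{proof}
Fix a cut and let $z=\sum_as_a^{2\alpha}\le e^{(1-\alpha)E}$. Then
$s_{D+1}^{2\alpha}\le z/D$, so
$\sum_{a>D}s_a^2\le s_{D+1}^{2(1-\alpha)}z\le(e^E/D)^{(1-\alpha)/\alpha}\le\eta/N$.
Now use \eqref{eq:trunc}.
\end{proof}

A channel $\Psi$ on $\cH$ with Kraus operators $W_j$ has \emph{Choi state}
$J_\Psi=\sum_j\ket{W_j}\bra{W_j}$. One use of the channel prepares one copy of this
state. The \emph{entanglement fidelity} of $\Psi$ with a unitary $U$ is
$\Fid(U,\Psi)=\bra UJ_\Psi\ket U$. The fidelity between the outputs of $\Psi$ and
$U$, averaged over Haar-random pure inputs, equals
$(\Delta\Fid(U,\Psi)+1)/(\Delta+1)$ \cite{Nielsen02}.

Circuits consist of arbitrary two-qubit gates and may use ancillas. A circuit $C$
\emph{encodes} the contraction $W=(I\otimes\bra0)C(I\otimes\ket0)$, where $\ket0$ is
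the initial state of the ancillas. The \emph{channel of the circuit} runs $C$ and
discards the ancillas. It has $W$ among its Kraus operators. Given circuits that
encode two operators, a further control register gives a circuit for any linear
combination whose coefficients have moduli summing to at most one. We also need
the quantum singular value transformation.

\begin{theorem}[{\cite[Corollary~18 and Lemma~19]{GSLW19}}]\label{thm:qsvt}
Let $p$ be a real odd polynomial of degree at most $\ell$ with $|p|\le1$ on
$[-1,1]$. If $X$ is encoded by a circuit with $g$ gates, then $p[X]$ is encoded by
a circuit with $O(\ell g)$ gates.
\end{theorem}

We count classical work in arithmetic operations, with the usual cubic cost for
matrix decompositions. The rotation angles in Theorem~\ref{thm:qsvt} can be
computed in polynomial time with exponentially small error \cite{Haah19}. The
constants below leave room for this error, and we do not mention it again.

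\section{A Circuit for the Clipped Operator}\label{sec:clip}

An MPO that is close to a unitary in $\norm\cdot_2$ can be far from bounded. For
example, if $Z$ is the Pauli matrix, then $(I+N^{-2/3}Z)^{\otimes N}$ is within
$o(1)$ of the identity and has operator norm about $\exp(N^{1/3})$. Rescaling by
the operator norm is therefore too costly, and the large singular values have to
be removed. In this section we first put the MPO in a form where all its prefixes
and suffixes have small $2$-norm. We then show that this suffices to approximate it
in trace norm by a polynomial multiple of an encoded operator, which can be clipped.

\subsection{The Balanced Form}

Let $\norm H_2=1$. For $0\le k\le N$ write the Schmidt decomposition across cut $k$
as
\[
H=\sum_{a=1}^{r_k}s_{k,a}\,L_{k,a}\otimes R_{k,a}\enspace,
\]
where $s_{k,a}>0$ and both families of operators are orthonormal. We extend these
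operators by the identity to all of $\cH$. At the two ends $r_0=r_N=1$, and we take
$L_{0,1}=R_{N,1}=I$ and $R_{0,1}=L_{N,1}=H$. If $H$ has bond dimension at most $D$,
then
\[
\nu(H):=\sum_{k=0}^N\sum_as_{k,a}\le(N+1)\sqrt D\enspace.
\]
The representation in the following lemma is the finite-chain version of the
singular value automaton of \cite{BPP15}.

\begin{lemma}\label{lem:balanced}
Given an MPO $H$ with $\norm H_2=1$, one can compute in polynomial time block
matrices $A_1,\dots,A_N$, where $A_k$ is an $r_{k-1}\times r_k$ matrix of operators
on site $k$, such that $H=A_1\cdots A_N$, $\norm{A_k}\le d$, and
\[
\norm{A_1\cdots A_k}_2^2=\norm{A_{k+1}\cdots A_N}_2^2=\sum_as_{k,a}
\qquad(0\le k\le N)\enspace.
\]
\end{lemma}
\begin{proof}
Let $L_k$ be the row with entries $L_{k,a}$, let $R_k$ be the column with entries
$R_{k,a}$, and let $\Sigma_k$ be the diagonal matrix of the $s_{k,a}$. Thus
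$H=L_k\Sigma_kR_k$. Each $L_{k,b}$ is a partial inner product of $H$ with an
operator on the sites after $k$, so it is a combination of the $L_{k-1,a}$ whose
coefficients are operators on site $k$. The same reasoning applies on the right.
Hence there are matrices $X_k,Y_k$ of operators on site $k$ with
\[
L_k=L_{k-1}X_k,\qquad R_{k-1}=Y_kR_k\enspace.
\]
These are the tensors of the left and right canonical forms, which are computed by
sweeps of singular value decompositions \cite{Vidal03,Oseledets11}. Comparing the
decompositions of $H$ at cuts $k-1$ and $k$ gives $\Sigma_{k-1}Y_k=X_k\Sigma_k$. We
may therefore define
\[
A_k=\Sigma_{k-1}^{-1/2}X_k\Sigma_k^{1/2}=\Sigma_{k-1}^{1/2}Y_k\Sigma_k^{-1/2}
\enspace.
\]
The products telescope to $A_1\cdots A_k=L_k\Sigma_k^{1/2}$ and
$A_{k+1}\cdots A_N=\Sigma_k^{1/2}R_k$. This proves the formula for $H$ and the
formulas for the $2$-norms.

To bound $\norm{A_k}$, expand $X_k=\sum_PX^P\otimes P$ in the at most $d^2$ Pauli
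operators of site $k$. Orthonormality of the entries of $L_{k-1}$ and $L_k$ gives
$\sum_P(X^P)^\dagger X^P=I$. Now $X_k$ is the product of the row $(I\otimes P)_P$,
of norm at most $d$, and the column $(X^P\otimes I)_P$, of norm one. So
$\norm{X_k}\le d$, and symmetrically $\norm{Y_k}\le d$. Using both expressions for
$A_k$, we find
\[
A_k^\dagger A_k=\Sigma_k^{1/2}X_k^\dagger Y_k\Sigma_k^{-1/2}\enspace.
\]
Thus $\norm{A_k}^2$ is the spectral radius of $X_k^\dagger Y_k$, which is at most
$d^2$.
\end{proof}

\subsection{Constructing the Circuit}

Pad the $A_k$ with zeros so that they all act on $\cH$ and on a common bond register
of $\lceil\log_2D\rceil$ qubits. Add a clock register whose basis states include
$\ket0,\dots,\ket N$, and define
\begin{equation}\label{eq:M}
S=\sum_{k=1}^N\ket{k-1}\bra k\otimes A_k,\qquad M=\frac{I-S}{2d}\enspace.
\end{equation}
The operator $S$ is nilpotent and $\norm S=\max_k\norm{A_k}\le d$, so $M$ is an
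invertible contraction. Let $\iota_k$ be the isometry that attaches to a vector of
$\cH$ the clock state $\ket k$ and the first basis state of the bond register.
Summing the geometric series gives
\[
\iota_0^\dagger(I-S)^{-1}=\sum_{k=0}^N\bra k\otimes A_1\cdots A_k,\qquad
(I-S)^{-1}\iota_N=\sum_{k=0}^N\ket k\otimes A_{k+1}\cdots A_N\enspace.
\]
By Lemma~\ref{lem:balanced},
\begin{equation}\label{eq:solutions}
\iota_0^\dagger(I-S)^{-1}\iota_N=H,\qquad
\norm{\iota_0^\dagger(I-S)^{-1}}_2^2=\norm{(I-S)^{-1}\iota_N}_2^2=\nu(H)\enspace.
\end{equation}
The condition number of $M$ may be exponential, so no polynomial of low degree need
approximate $M^{-1}$ in operator norm. We use a polynomial whose error is small
compared with $1/x^2$.

\begin{lemma}\label{lem:poly}
For every odd $\ell\ge3$ there is a real odd polynomial $p_\ell$ of degree less than
$\ell$ such that $|p_\ell(x)|\le\ell/2$ and $|x-x^2p_\ell(x)|\le1/\ell$ on $[-1,1]$.
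\end{lemma}
\begin{proof}
For $x=\sin\theta$ let
\[
\chi(x)=\frac{\sin\ell\theta}{\ell\sin\theta}
=\frac1\ell\sum_{|j|\le(\ell-1)/2}\cos2j\theta\enspace.
\]
This is an even polynomial of degree $\ell-1$ with $\chi(0)=1$. Put
$p_\ell(x)=(1-\chi(x))/x$. Then $x-x^2p_\ell(x)=\ell^{-1}\sin\ell\theta$. Since
$\sin^2j\theta\le|\sin j\theta|\le|j||x|$, we also have
$0\le1-\chi(x)=\frac2\ell\sum_j\sin^2j\theta\le\ell|x|/2$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\norm H_2=1$ and $H_\ell=(2d)^{-1}\iota_0^\dagger\,p_\ell[M^\dagger]\,\iota_N$.
Then $\norm{H-H_\ell}_1\le2d\,\nu(H)/\ell$.
\end{lemma}
\begin{proof}
Write $M=\sum_ix_iu_iv_i^\dagger$ and put
$Q=\sum_i(x_i-x_i^2p_\ell(x_i))u_iv_i^\dagger$. Then $\norm Q\le1/\ell$ and
\[
M^{-1}-p_\ell[M^\dagger]=\sum_i\bigl(x_i^{-1}-p_\ell(x_i)\bigr)v_iu_i^\dagger
=M^{-1}QM^{-1}\enspace.
\]
Since $M^{-1}=2d(I-S)^{-1}$, it follows that
\[
H-H_\ell=2d\;\iota_0^\dagger(I-S)^{-1}\;Q\;(I-S)^{-1}\iota_N\enspace.
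\]
H\"older's inequality and \eqref{eq:solutions} finish the proof.
\end{proof}

A small error in trace norm does not imply a small error in $2$-norm, but by
\eqref{eq:firm} it does so after clipping. This leads to Algorithm~\ref{alg:clip}.

\begin{algorithm}
\DontPrintSemicolon
\caption{\FuncSty{ClipCircuit}}\label{alg:clip}
\KwIn{An MPO $H\ne0$, a bound $B\ge\max\{1,\norm H_2\}$, an accuracy $\eps\in(0,1)$}
\KwOut{A circuit encoding an approximation of $\clip(H)$}
Let $O=H/\norm H_2$ and compute its balanced form \tcc*{Lemma~\ref{lem:balanced}}
Encode the operator $M$ associated with $O$ \tcc*{Eq.~(\ref{eq:M})}
Let $\ell$ be the least odd integer with $\ell\ge16dB\,\nu(O)/\eps^2$, and let
$\beta=\ell\norm H_2/(4d)$\;
Encode $X=(2/\ell)\,\iota_0^\dagger\,p_\ell[M^\dagger]\,\iota_N$
\tcc*{Theorem~\ref{thm:qsvt}}
Find a real odd polynomial $q$ with $|q|\le1$ and
$|q(x)-\min\{\beta x,1\}|\le\eps/4$ on $[0,1]$\;
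\KwRet{a circuit encoding $q[X]$}\;
\end{algorithm}

\begin{theorem}\label{thm:clip}
Let $H$ be an MPO of bond dimension at most $D$ with $\norm H_2\le B$, where
$B\ge1$. In time $\poly(N,d,D,B,1/\eps)$ one can compute a circuit that encodes an
operator $W$ with
\[
\norm{W-\clip(H)}_2\le\eps\enspace.
\]
The circuit has $O\bigl((NdDB)^3\eps^{-5}\log(2N)\bigr)$ gates.
\end{theorem}
\begin{proof}
The case $H=0$ is trivial; otherwise run \FuncSty{ClipCircuit}. Line 4 is
legitimate because $|2p_\ell/\ell|\le1$; the clock and bond registers become
ancillas at this point. For line 5, note that the odd extension of
$\min\{\beta x,1\}$ is $\beta$-Lipschitz. Jackson's theorem gives an explicit
polynomial of degree $O(1+\beta/\eps)$ within $\eps/8$ of it on $[-1,1]$. Its odd
part, divided by $1+\eps/8$, is a suitable $q$.

We have $\beta X=\norm H_2\,O_\ell$. By Lemma~\ref{lem:trace} and the choice of
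$\ell$,
\[
\norm{H-\beta X}_1\le2dB\,\nu(O)/\ell\le\eps^2/8\enspace.
\]
So $\norm{\clip(H)-\clip(\beta X)}_2\le\eps/2$ by \eqref{eq:firm}. As $X$ is a
contraction, $\norm{q[X]-\clip(\beta X)}\le\eps/4$. This proves the error bound.
The gates are counted in the next subsection.
\end{proof}

The theorem extends to a stack $H$ whose height $m$ is a power of two. Apply it,
with accuracy $\eps/\sqrt m$, to the square operator $H(\bra0\otimes I)$ on the chain
$\C^m\otimes\cH$. The clipping of this operator is $\clip(H)(\bra0\otimes I)$. If we
start the register $\C^m$ in $\ket0$, the circuit encodes a stack $W$ with
$\norm{W-\clip(H)}_2\le\eps$; the factor $\sqrt m$ accounts for the change of
normalization. The cost is polynomial in $m$ as well. Discarding $\C^m$ together with
the ancillas gives a channel $\Psi$ on $\cH$ such that
\begin{equation}\label{eq:kraus}
J_\Psi\succeq\sum_j\ket{W_j}\bra{W_j}\enspace.
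\end{equation}

\subsection{Computational Complexity}

The contraction $A_k/d$ acts nontrivially on a space of dimension $O(dD)$. It has a
unitary dilation with one more qubit, and a controlled version of this unitary costs
$O(d^2D^2)$ gates \cite{SBM06}. To encode $S/d$, apply the $k$th dilation when the
clock reads $k$, flip the dilation qubit when the clock is outside $\{1,\dots,N\}$,
and then decrement the clock cyclically. Since
$M=\frac1{2d}I-\frac12(S/d)$, the operator $M$ is encoded with
$g=O(N(d^2D^2+\log N))$ gates.

The two applications of Theorem~\ref{thm:qsvt} multiply this number by
$O(\ell)=O(dB\nu/\eps^2)$ and by $O(1+\beta/\eps)=O(B^2\nu/\eps^3)$, where
$\nu=\nu(O)$. The total is $O(g\,dB^3\nu^2/\eps^5)$, and $\nu^2\le(N+1)^2D$ gives the
bound in Theorem~\ref{thm:clip}. Every step of the construction takes polynomial
time.

\section{Unitaries of Low Operator Entanglement}\label{sec:area}

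We now show that clipping an MPO at a suitable scale preserves much of its overlap
with any unitary. This holds even when the overlap is small.

\begin{theorem}\label{thm:fid}
Let $O$ be an MPO of bond dimension at most $D$ with $\norm O_2=1$, and let
$F\in(0,1]$ and $\eps\in(0,1)$. One can compute in polynomial time a circuit with
$O((NdD)^3\eps^{-5}\log(2N))$ gates whose channel $\Psi$ satisfies
\[
\Fid(U,\Psi)\ge F^2-\eps
\]
for every unitary $U$ with $|\ip UO|^2\ge F$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:clip} to $H=2\sqrt F\,O$ with $B=2$ and accuracy $\eps/2$.
Since $\max\{x-1,0\}\le x^2/4$, we have $\norm{H-\clip(H)}_1\le\norm H_2^2/4=F$.
Multiplying $U$ by a phase, we may assume that $\ip UO\ge\sqrt F$. Then
\[
\re\ip UW\ge\ip UH-\norm{H-\clip(H)}_1-\norm{\clip(H)-W}_2\ge F-\eps/2\enspace.
\]
Hence $\Fid(U,\Psi)\ge|\ip UW|^2\ge F^2-\eps$.
\end{proof}

\begin{corollary}\label{cor:area}
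Fix $0<\alpha<1$. For every unitary $U$ with $E_\alpha(U)\le E$ and every
$\eps\in(0,1)$ there is a circuit with $\poly(N,d,e^E,1/\eps)$ gates whose channel
$\Psi$ satisfies $\Fid(U,\Psi)\ge1-\eps$.
\end{corollary}
\begin{proof}
Take $\tilde U$ from Lemma~\ref{lem:renyi} with $\eta=\eps/3$, and let
$O=\tilde U/\norm{\tilde U}_2$. The squared distance from $U$ to the line spanned by
$O$ is $1-|\ip UO|^2$, so $|\ip UO|^2\ge1-\eps/3$. Apply Theorem~\ref{thm:fid} with
$F=1-\eps/3$ and accuracy $\eps/3$.
\end{proof}

\section{Agnostic Learning of Quantum Processes}\label{sec:learn}

One could learn a process by finding an MPS close to its Choi state and then
applying Theorem~\ref{thm:fid}. The resulting guarantee would be the square of the
optimal fidelity. In this section we remove that loss by searching only among MPOs
that are already close to contractions.

It is convenient to allow an arbitrary state $\rho$ on $\cH\otimes\cH$ as the target,
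and to look for a channel $\Psi$ that makes $\tr(\rho J_\Psi)$ large. For a stack $X$
of any height, let
\[
\norm X_\rho=\Bigl(\sum_j\bra{X_j}\rho\ket{X_j}\Bigr)^{1/2}\enspace.
\]
This is a seminorm, and $\norm X_\rho\le\norm X_2$. We use the same notation for
positive operators that are not normalized. If the components of $X$ are the Kraus
operators of $\Psi$, then $\norm X_\rho^2=\tr(\rho J_\Psi)$.

\begin{definition}
A stack $\Lambda$ of any height is \emph{$(D,\eps)$-approximable} if it is a
contraction and $\norm{\Lambda-\tilde\Lambda}_2\le\eps$ for some stack
$\tilde\Lambda$ all of whose components have bond dimension at most $D$.
\end{definition}

\begin{theorem}\label{thm:learn}
There is a quantum algorithm which, given $D$, numbers $\eps,\delta\in(0,1)$ and
copies of an arbitrary state $\rho$ on $\cH\otimes\cH$, runs in time
$\poly(N,d,D,1/\eps,\log(1/\delta))$ and outputs the description of a circuit. With
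probability at least $1-\delta$, the channel $\Psi$ of this circuit satisfies
\[
\tr(\rho J_\Psi)\ge\norm\Lambda_\rho^2-16\eps
\]
for every $(D,\eps)$-approximable $\Lambda$.
\end{theorem}

\subsection{The Algorithm}

The first step replaces $\rho$ by an explicit operator of low rank. Let $m$ be the
least power of two with $m\ge5/\eps^2$. The following lemma is essentially the
reduction of \cite{CC26}. We prove it in Appendix~\ref{sec:proofs} for completeness.

\begin{lemma}\label{lem:sketch}
Given $r$ and copies of $\rho$, one can compute in time
$\poly(N,d,r,1/\eps,\log(1/\delta))$ an MPO stack $K$ of height $m$ such that the
following holds with probability at least $1-\delta$. We have $\norm K_2^2\le2$, and
$\hat\rho=\sum_i\ket{K_i}\bra{K_i}$ satisfies
\begin{equation}\label{eq:sketch}
\bigl|\norm X_\rho-\norm X_{\hat\rho}\bigr|\le\eps\norm X_2
\end{equation}
for every stack $X$ whose components have bond dimension at most $r$.
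\end{lemma}

We would now like to maximize $\norm H_{\hat\rho}$ over near-contractions $H$. This
function is convex, so its maximum cannot be found by local search in any obvious
way. We obtain a concave problem by writing $H=\sigma^{-1/2}Z$, where $\sigma$ is a
density matrix on $\C^m$. Let $\cB$ be the set of stacks $Z$ of height $m$ with
$\norm Z_2\le1$. Let $\cC\subseteq\cB$ be the convex hull of those of bond dimension
at most $D$, and let $\cS$ be the set of density matrices $\sigma\succeq(\eps/m)I$.
On $\cB\times\cS$ define
\begin{equation}\label{eq:objective}
f(Z,\sigma)=\re\ip KZ-\frac1\eps\dist(\sigma^{-1/2}Z)^2,\qquad
f^*=\max_{\cC\times\cS}f\enspace.
\end{equation}
The function $f$ is jointly concave. Its gradient involves the clipping of an MPO,
which Theorem~\ref{thm:clip} makes available to a quantum computer. These two facts
give the next lemma, whose proof is also in Appendix~\ref{sec:proofs}.

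\begin{lemma}\label{lem:opt}
There is an integer $r_0=\poly(N,d,D,1/\eps)$, independent of $K$, with the following
property. Given an MPO stack $K$ of height $m$ with $\norm K_2^2\le2$, a quantum
algorithm computes $(Z,\sigma)\in\cB\times\cS$ such that $Z$ has bond dimension at
most $r_0$ and, with probability at least $1-\delta$, $f(Z,\sigma)\ge f^*-\eps$. Its
running time is polynomial in $N$, $d$, $D$, $1/\eps$, $\log(1/\delta)$ and the size
of $K$.
\end{lemma}

Note that $m$ does not depend on $r$, and $r_0$ does not depend on $K$. The choice of
parameters in Algorithm~\ref{alg:learn} is therefore not circular.

\begin{algorithm}
\DontPrintSemicolon
\caption{\FuncSty{LearnCircuit}}\label{alg:learn}
\KwIn{Copies of $\rho$, a bond dimension $D$, numbers $\eps,\delta\in(0,1)$}
\KwOut{A circuit}
Compute $K$ with $r=\max\{D,r_0\}$ and failure probability $\delta/2$
\tcc*{Lemma~\ref{lem:sketch}}
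Compute $(Z,\sigma)$ with failure probability $\delta/2$ \tcc*{Lemma~\ref{lem:opt}}
Let $H=\sigma^{-1/2}Z$ and $B=\sqrt{m/\eps}$\;
\KwRet{a circuit encoding a stack $W$ with $\norm{W-\clip(H)}_2\le\eps$}
\tcc*{Theorem~\ref{thm:clip}}
\end{algorithm}

The key point is that $f$ is a tight relaxation of the learning problem: every
comparator gives a large value of $f$, and every large value of $f$ survives clipping.

\begin{lemma}\label{lem:relax}
Suppose that \eqref{eq:sketch} holds with $r\ge D$.
\begin{enumerate}
\item If $\Lambda$ is $(D,\eps)$-approximable, then $f^*\ge\norm\Lambda_\rho-4\eps$.
\item If $(Z,\sigma)\in\cB\times\cS$ and $Z$ has bond dimension at most $r$, then
$\norm{\clip(\sigma^{-1/2}Z)}_\rho\ge f(Z,\sigma)-2\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, take $\tilde\Lambda$ as in the definition. Replacing each
$\tilde\Lambda_j$ by the orthogonal projection of $\Lambda_j$ onto the span of
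$\tilde\Lambda_j$, we may assume $\norm{\tilde\Lambda}_2\le\norm\Lambda_2\le1$. By
\eqref{eq:sketch},
\[
c:=\norm{\tilde\Lambda}_{\hat\rho}\ge\norm{\tilde\Lambda}_\rho-\eps
\ge\norm\Lambda_\rho-2\eps\enspace.
\]
If $c=0$, the claim follows from $f(0,I/m)=0$. Otherwise let $C$ be the scalar matrix
with entries $C_{ij}=\ip{\tilde\Lambda_j}{K_i}/c$, so that $\normf C=1$. Put
\[
Z=\sqrt{1-\eps}\;C\tilde\Lambda,\qquad
\sigma=(1-\eps)CC^\dagger+\frac\eps mI\in\cS\enspace.
\]
The stack $C\tilde\Lambda$ is the sum of the stacks $C\ket j\otimes\tilde\Lambda_j$.
Each of them has bond dimension at most $D$, and by Cauchy--Schwarz their $2$-norms
sum to at most one. Hence $Z\in\cC$. The matrix
$G=\sqrt{1-\eps}\,\sigma^{-1/2}C$ satisfies $GG^\dagger\preceq I$. So $G\Lambda$ is a
contraction and
\[
\dist(\sigma^{-1/2}Z)=\dist(G\tilde\Lambda)\le\norm{G\tilde\Lambda-G\Lambda}_2
\le\eps\enspace.
\]
Finally $\ip KZ=\sqrt{1-\eps}\,c$. Using $\norm\Lambda_\rho\le1$, we conclude that
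$f^*\ge(1-\eps)c-\eps\ge\norm\Lambda_\rho-4\eps$.

For the second claim, let $H=\sigma^{-1/2}Z$ and $t=\dist(H)$, so that
$\norm H_2\le1+t$. Since $\normf{\sigma^{1/2}}=1$, Cauchy--Schwarz gives
\[
\re\ip KZ=\re\sum_{i,j}(\sigma^{1/2})_{ij}\ip{K_i}{H_j}\le\norm H_{\hat\rho}\enspace.
\]
Each $H_j$ is obtained from $Z$ by applying a linear functional to site $0$, and so
has bond dimension at most $r$. By \eqref{eq:sketch},
\[
\norm H_{\hat\rho}\le\norm H_\rho+\eps(1+t)\le\norm{\clip(H)}_\rho+2t+\eps\enspace.
\]
Subtract $t^2/\eps$ and use $2t-t^2/\eps\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
Run \FuncSty{LearnCircuit}. We have $\norm H_2\le B$, and every step takes polynomial
time. With probability at least $1-\delta$ the first two steps succeed, and then
Lemma~\ref{lem:relax} gives
\[
\norm W_\rho\ge\norm{\clip(H)}_\rho-\eps\ge f(Z,\sigma)-3\eps\ge f^*-4\eps
\ge\norm\Lambda_\rho-8\eps\enspace.
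\]
By \eqref{eq:kraus} and $\norm\Lambda_\rho\le1$, it follows that
$\tr(\rho J_\Psi)\ge\norm W_\rho^2\ge\norm\Lambda_\rho^2-16\eps$.
\end{proof}

\subsection{Process Tomography and Recovery}

Wadhwa et al.\ \cite{WLKD24} measure the distance between channels by
$d_F(\Phi,\Psi)=\normf{J_\Phi-J_\Psi}/\sqrt2$. In their terminology, the following is
an improper $1$-agnostic learner for this distance.

\begin{corollary}\label{cor:apt}
Let $\mathcal U$ be the class of unitaries of bond dimension at most $D$ or, more
generally, the class of unitaries with $E_\alpha(U)\le\ln D$ for a fixed
$0<\alpha<1$. Given nonadaptive queries to an arbitrary channel $\Phi$ on $\cH$, one
can compute in quantum time $\poly(N,d,D,1/\eps,\log(1/\delta))$ a circuit whose
channel $\Psi$ satisfies, with probability at least $1-\delta$,
\[
\tr(J_\Phi J_\Psi)\ge\max_{U\in\mathcal U}\Fid(U,\Phi)-\eps
\qquad\text{and}\qquad
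d_F(\Phi,\Psi)\le\min_{U\in\mathcal U}d_F(\Phi,U)+\eps\enspace.
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:renyi}, every $U\in\mathcal U$ is $(D',\eps^2/16)$-approximable for
some $D'=\poly(N,D,1/\eps)$. Theorem~\ref{thm:learn} with $\rho=J_\Phi$ gives
$\tr(J_\Phi J_\Psi)\ge\Fid(U,\Phi)-\eps^2$. Since $\tr J_\Psi^2\le1$,
\[
d_F(\Phi,\Psi)^2\le\tfrac12(\tr J_\Phi^2+1)-\tr(J_\Phi J_\Psi)
\le d_F(\Phi,U)^2+\eps^2\enspace.\qedhere
\]
\end{proof}

If $\Phi$ is a unitary $V$, then $\tr(J_\Phi J_\Psi)=\Fid(V,\Psi)$. Thus the output
circuit implements $V$ as faithfully as any member of the class does, up to $\eps$.
A nearest-neighbour circuit of depth $t$ has bond dimension at most $d^{2t}$, so for
fixed $d$ and $t=O(\log N)$ we compete with all such circuits in polynomial time.

Our second application is to reversing noise. Finding the channel $\cR$ that maximizes
$\Fid(I,\cR\circ\Phi)$ is a semidefinite program \cite{FSW07}, but its size is
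exponential in $N$ and it requires a description of $\Phi$. Call $\cR$ a \emph{matrix
product channel of bond dimension $D$} if $J_\cR$ has operator Schmidt rank at most $D$
across every cut. No bound on the number of Kraus operators and no local purification
is assumed.

\begin{corollary}\label{cor:recovery}
Given nonadaptive queries to an arbitrary channel $\Phi$ on $\cH$, one can compute in
quantum time $\poly(N,d,D,1/\eps,\log(1/\delta))$ a circuit whose channel $\Psi$
satisfies, with probability at least $1-\delta$,
\[
\Fid(I,\Psi\circ\Phi)\ge\Fid(I,\cR\circ\Phi)-\eps
\]
for every matrix product channel $\cR$ of bond dimension $D$.
\end{corollary}
\begin{proof}
Let $\rho$ be $J_\Phi$ with the two copies of $\cH$ exchanged; this transposes the
Kraus operators. Let a bar denote entrywise complex conjugation. From
$\tr(XY)/\Delta=\ip{\bar X}{Y^\top}$ we get
$\Fid(I,\cR\circ\Phi)=\tr(\rho J_{\bar\cR})$ for every channel $\cR$. Conjugation
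preserves the bond dimension of a channel, and a circuit is conjugated gate by gate.
It is therefore enough to compete with $\tr(\rho J)$, where $J$ is the Choi state of a
matrix product channel of bond dimension $D$.

Fix a cut. By Auerbach's lemma, the span of the left factors of $J$ has a basis $X_a$
with $\tr|X_a|=1$ whose dual functionals have norm one. Extend these functionals to
$\tr(B_a\,\cdot\,)$ with $\norm{B_a}\le1$. Then $J=\sum_aX_a\otimes Y_a$ with at most
$D$ terms, where $Y_a$ is the partial trace of $(B_a\otimes I)J$, and so
$\tr|Y_a|\le1$. If a unit vector $v$ has coefficient matrix $V$ across the cut, then
$Jv$ has coefficient matrix $\sum_aX_aVY_a^\top$. Hence the Schmidt coefficients of
$Jv$ sum to at most $D$.

Let $\eta=\eps/17$, and let $(\lambda_j,v_j)$ be the eigenpairs of $J$ with
$\lambda_j\ge\eta$. There are at most $1/\eta$ of them. The operators defined by
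$\ket{\Lambda_j}=\lambda_j^{1/2}v_j=\lambda_j^{-1/2}Jv_j$ belong to a Kraus family of
the channel, so their stack $\Lambda$ is a contraction. Moreover
$\norm\Lambda_\rho^2\ge\tr(\rho J)-\eta$. Across every cut the Schmidt coefficients
$s_a$ of $\Lambda_j$ sum to at most $D/\sqrt\eta$, whence
$\sum_{a>D'}s_a^2\le D^2/(\eta D')$. By \eqref{eq:trunc}, $\Lambda$ is
$(D',\eta)$-approximable with $D'=\lceil ND^2/\eta^4\rceil$. Now apply
Theorem~\ref{thm:learn} with parameters $D'$ and $\eta$.
\end{proof}

\section{Technical Discussions}\label{sec:discuss}

We examine two ways in which one might hope to strengthen the results. The first
concerns the hypotheses and the constant in Section~\ref{sec:area}. The second
concerns the use of average-case error.

\subsection{Sharpness of the Fidelity and Entropy Bounds}

The square in Theorem~\ref{thm:fid} is necessary, and Corollary~\ref{cor:area} fails
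at $\alpha=1$, hence for all $\alpha\ge1$. The latter parallels the threshold for the
approximability of states found in \cite{SWVC08}.

\begin{proposition}\label{prop:lower}
Consider chains of $N$ qubits, with $N\to\infty$.
\begin{enumerate}
\item For every dyadic rational $F\in(0,1)$ there are a unitary $U$ and an MPO $O$ of
bond dimension at most $2$, with $\norm O_2=1$ and $|\ip UO|^2=F$, such that
$\Fid(U,\Psi)\le F^2+o(1)$ for the channel $\Psi$ of every circuit with at most
$2^{N/2}$ gates.
\item For infinitely many $N$ there is a unitary $U$ with $E_1(U)\le\ln6$ such that
$\Fid(U,\Psi)=o(1)$ for the channel $\Psi$ of every circuit with at most
$2^{N^{1/3}/2}$ gates.
\end{enumerate}
\end{proposition}
\begin{proof}
Divide the chain into $n$ blocks of $b\ge N^{1/3}$ qubits. Let $\omega\in(0,1)$ be a
multiple of $2^{-b}$, and let $P$ be the projector onto the basis states of a block
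whose binary value is less than $\omega2^b$. Comparing leading digits first shows that
$P$ has bond dimension at most $2$. Let $U=\bigotimes_{i=1}^n(P+V_i)$, where the $V_i$
are independent Haar-random unitaries on the kernel of $P$. This kernel has dimension
$q=(1-\omega)2^b$. We claim that for large $N$, with positive probability,
\begin{equation}\label{eq:lower}
\Fid(U,\Psi)^{1/2}\le\omega^n+3/N
\end{equation}
for all circuits with at most $s=2^{b/2}$ gates.

Fix a circuit and put $g(U)=\Fid(U,\Psi)^{1/2}$. With Choi vectors normalized within a
block, we have $\mathbb E\ket U\bra U=(\ket P\bra P+T)^{\otimes n}$, where
$T=\mathbb E\ket{V_1}\bra{V_1}$ annihilates $\ket P$ and has norm
$(1-\omega)/q^2\le2^{-b}$. The terms in the expansion of the tensor power have
orthogonal supports, so
\[
\mathbb E\,g^2\le\bra{P^{\otimes n}}J_\Psi\ket{P^{\otimes n}}+2^{-b}\enspace.
\]
The first term equals $|\ip{P^{\otimes n}}W|^2$ for some combination $W$ of the Kraus
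operators with a unit coefficient vector. Such a $W$ is a contraction, so the term is
at most $\norm{P^{\otimes n}}_1^2=\omega^{2n}$. Thus
$\mathbb E\,g\le\omega^n+2^{-b/2}\le\omega^n+1/N$.

The function $g$ is $1$-Lipschitz in $\norm\cdot_2$. As a function of
$(V_1,\dots,V_n)$, with the $\ell^2$ sum of the Frobenius metrics, it is therefore
$\mu$-Lipschitz with $\mu^2=n2^{-b}$. By \cite[Corollary~17]{MM13}, a $\mu$-Lipschitz
function on a product of copies of the unitary group of dimension $q$ exceeds its mean
by $t$ with probability at most $\exp(-cqt^2/\mu^2)$, for an absolute constant $c>0$.
For $t=1/N$ this is at most $\exp(-c2^b/N^3)$. A circuit with $s$ gates touches at most
$2s$ ancillas. Rounding every gate to accuracy $1/(sN)$ changes $g$ by at most $1/N$
and leaves $\exp(O(s\log(sN)))$ possible circuits. A union bound proves
\eqref{eq:lower}.

For the first part take $n=1$, $\omega=F$ and $O=P/\sqrt F$. For the second take $b$ a
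power of two, $n=b^2$ and $\omega=1-1/b$, so that $\omega^n\le e^{-b}$. Only the block
containing a cut contributes to the entanglement across it. The operator $P+V_i$ is at
squared distance $1/b$ from $P$, so its squared Schmidt coefficients after the second
sum to at most $1/b$. There are at most $2^b$ of them. Its entropy is therefore at most
$\ln3+b^{-1}\ln2^b=\ln6$.
\end{proof}

\subsection{Average-Case and Worst-Case Error}\label{sec:average}

Neither Corollary~\ref{cor:area} nor Corollary~\ref{cor:apt} holds in the diamond norm.
For the first, let $V$ be any unitary on the last $N/2$ qubits of a chain, and let $U$
apply $V$ when the first $N/2$ qubits are all zero. Then $U-I$ has $2$-norm at most
$2\cdot2^{-N/4}$ and bond dimension at most $2^{N/2}$. The Schmidt coefficients of $U$
across any cut thus sum to at most $3$, which means $E_{1/2}(U)\le\ln9$. Yet a circuit
that is accurate for $U$ on all inputs implements $V$, and most $V$ need exponentially
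many gates.

For the second, the reflections $I-2\ket x\bra x$ about computational basis states have
bond dimension $2$. Learning one of them to small constant error in the diamond norm
identifies $x$, which takes $\Omega(2^{N/2})$ queries \cite{BBBV97}.

These examples do not concern the worst-case implementation of a given MPO that is
exactly unitary, which is the setting of \cite{STC25}. For such an MPO our guarantee is
Theorem~\ref{thm:fid} with $F=1$, and we make no claim about every input.

\section{Conclusions and Future Work}\label{sec:conclusion}

We have shown that low operator entanglement on a chain suffices both for efficient
implementation and for efficient agnostic learning, with error measured on average.
Both results come from one construction, a circuit for the contraction nearest to an
MPO. In the implementation theorem this circuit is the output. In the learner it also
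supplies the gradient of the penalty that keeps the hypothesis close to a physical
operation.

Three questions remain. The first is the degree of the polynomials, which we have not
tried to optimize and which is large for the learner. The second is whether there is a
\emph{proper} learner, one that outputs a unitary of bond dimension $D$; our circuits
use ancillas and need not themselves have small bond dimension. The third concerns
other geometries. Our results apply to any tensor network that becomes an MPO of
polynomial bond dimension under some ordering of the sites, but we do not know whether
they hold for trees with a cost that is polynomial in $N$ and $D$ jointly.

\begin{thebibliography}{99}
\small

\bibitem{Bakshi25}
A.~Bakshi, J.~Bostanci, W.~Kretschmer, Z.~Landau, J.~Li, A.~Liu, R.~O'Donnell, and
E.~Tang. Learning the closest product state. In \emph{STOC}, 2025.

\bibitem{BPP15}
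B.~Balle, P.~Panangaden, and D.~Precup. A canonical form for weighted automata and
applications to approximate minimization. In \emph{LICS}, 2015.

\bibitem{BC11}
H.~H. Bauschke and P.~L. Combettes. \emph{Convex Analysis and Monotone Operator Theory
in Hilbert Spaces}. Springer, 2011.

\bibitem{BBBV97}
C.~H. Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani. Strengths and weaknesses of
quantum computing. \emph{SIAM J. Comput.}, 26:1510--1523, 1997.

\bibitem{BO10}
C.~B\'eny and O.~Oreshkov. General conditions for approximate quantum error correction
and near-optimal recovery channels. \emph{Phys. Rev. Lett.}, 104:120501, 2010.

\bibitem{Berry14}
D.~W. Berry. High-order quantum algorithm for solving linear differential equations.
\emph{J. Phys. A}, 47:105301, 2014.

\bibitem{Carlen10}
E.~Carlen. Trace inequalities and quantum entropy: an introductory course.
\emph{Contemp. Math.}, 529:73--140, 2010.

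\bibitem{CC26}
C.~Cedillo Vayson de Pradenne and J.~Cotler. Proper agnostic learning of matrix product
states and tree tensor networks. arXiv:2609.30148, 2026.

\bibitem{CPSV17}
J.~I. Cirac, D.~P\'erez-Garc\'ia, N.~Schuch, and F.~Verstraete. Matrix product
unitaries: structure, symmetries, and topological invariants. \emph{J. Stat. Mech.},
083105, 2017.

\bibitem{Cramer10}
M.~Cramer et al. Efficient quantum state tomography. \emph{Nat. Commun.}, 1:149, 2010.

\bibitem{DLS26}
A.~M. Dalzell, J.~Li, and Y.~Su. Faster quantum linear system solver beyond the
condition number. arXiv:2607.07691, 2026.

\bibitem{Dowling26}
N.~Dowling. Classical simulability from operator entanglement scaling.
arXiv:2603.05656, 2026.

\bibitem{Dutt26}
A.~Dutt, D.~Jacobs, J.~Jeang, S.~Mehraban, and V.~Podolskii. Learning
Clifford-structured quantum unitaries and Hamiltonians. arXiv:2608.09912, 2026.

\bibitem{FSW07}
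A.~S. Fletcher, P.~W. Shor, and M.~Z. Win. Optimum quantum error recovery using
semidefinite programming. \emph{Phys. Rev. A}, 75:012338, 2007.

\bibitem{GSLW19}
A.~Gily\'en, Y.~Su, G.~H. Low, and N.~Wiebe. Quantum singular value transformation and
beyond. In \emph{STOC}, 2019. Full version: arXiv:1806.01838.

\bibitem{Haah19}
J.~Haah. Product decomposition of periodic functions in quantum signal processing.
\emph{Quantum}, 3:190, 2019.

\bibitem{Huang24}
H.-Y. Huang, Y.~Liu, M.~Broughton, I.~Kim, A.~Anshu, Z.~Landau, and J.~R. McClean.
Learning shallow quantum circuits. In \emph{STOC}, 2024.

\bibitem{Jaggi13}
M.~Jaggi. Revisiting Frank--Wolfe: projection-free sparse convex optimization. In
\emph{ICML}, 2013.

\bibitem{KK09}
A.~T. Kalai and V.~Kanade. Potential-based agnostic boosting. In \emph{NIPS}, 2009.

\bibitem{KSL08}
R.~L. Kosut, A.~Shabani, and D.~A. Lidar. Robust quantum error correction via convex
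optimization. \emph{Phys. Rev. Lett.}, 100:020502, 2008.

\bibitem{LMRSS11}
T.~Lee, R.~Mittal, B.~W. Reichardt, R.~\v{S}palek, and M.~Szegedy. Quantum query
complexity of state conversion. In \emph{FOCS}, 2011.

\bibitem{MM13}
E.~S. Meckes and M.~W. Meckes. Spectral measures of powers of random matrices.
\emph{Electron. Commun. Probab.}, 18(78), 2013.

\bibitem{NM24}
M.~Nibbi and C.~B. Mendl. Block encoding of matrix product operators.
\emph{Phys. Rev. A}, 110:042427, 2024.

\bibitem{Nielsen02}
M.~A. Nielsen. A simple formula for the average gate fidelity of a quantum dynamical
operation. \emph{Phys. Lett. A}, 303:249--252, 2002.

\bibitem{Oseledets11}
I.~V. Oseledets. Tensor-train decomposition. \emph{SIAM J. Sci. Comput.},
33:2295--2317, 2011.

\bibitem{Schon05}
C.~Sch\"on, E.~Solano, F.~Verstraete, J.~I. Cirac, and M.~M. Wolf. Sequential
generation of entangled multiqubit states. \emph{Phys. Rev. Lett.}, 95:110503, 2005.

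\bibitem{SWVC08}
N.~Schuch, M.~M. Wolf, F.~Verstraete, and J.~I. Cirac. Entropy scaling and simulability
by matrix product states. \emph{Phys. Rev. Lett.}, 100:030504, 2008.

\bibitem{SBM06}
V.~V. Shende, S.~S. Bullock, and I.~L. Markov. Synthesis of quantum-logic circuits.
\emph{IEEE Trans. Comput.-Aided Design}, 25:1000--1010, 2006.

\bibitem{STC25}
G.~Styliaris, R.~Trivedi, and J.~I. Cirac. Quantum circuits for matrix-product
unitaries. \emph{Phys. Rev. Lett.}, 135, 2025. arXiv:2508.08160.

\bibitem{Torlai23}
G.~Torlai et al. Quantum process tomography with unsupervised learning and tensor
networks. \emph{Nat. Commun.}, 14:2858, 2023.

\bibitem{VC06}
F.~Verstraete and J.~I. Cirac. Matrix product states represent ground states faithfully.
\emph{Phys. Rev. B}, 73:094423, 2006.

\bibitem{Vidal03}
G.~Vidal. Efficient classical simulation of slightly entangled quantum computations.
\emph{Phys. Rev. Lett.}, 91:147902, 2003.

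\bibitem{WLKD24}
C.~Wadhwa, L.~Lewis, E.~Kashefi, and M.~Doosti. Agnostic process tomography.
arXiv:2410.11957, 2024.

\bibitem{Zanardi01}
P.~Zanardi. Entanglement of quantum evolutions. \emph{Phys. Rev. A}, 63:040304, 2001.

\end{thebibliography}

\appendix

\section{Proofs of Lemmas~\ref{lem:sketch} and~\ref{lem:opt}}\label{sec:proofs}

All quantum steps in this appendix estimate probabilities to inverse-polynomial
additive accuracy, and there are polynomially many such steps. By Hoeffding's
inequality and a union bound, we can make all the estimates correct with probability
$1-\delta$ at a cost that is polynomial in the other parameters and in
$\log(1/\delta)$. We assume from now on that they are correct.

We begin with the procedure on which both lemmas rest. It is the sweep used by Bakshi
et al.\ \cite{Bakshi25} to learn MPS agnostically. We state its guarantee in the form
of the relevant subspace theorem of \cite{CC26}. We say that a positive operator $\rho$
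of trace at most one is \emph{available} if a procedure outputs a success flag and a
quantum system whose unnormalized state, on success, is $\rho$. The cost of this
procedure is counted as one step.

\begin{lemma}\label{lem:subspace}
Let $\rho$ be available on a chain of $n$ sites of dimension at most $q$, and let
$r\ge1$ and $\eta\in(0,1)$. In time $\poly(n,q,r,1/\eta,\log(1/\delta))$ one can find
at most $4nr/\eta^2$ orthonormal MPS, all of whose linear combinations have bond
dimension at most $4nr/\eta^2$, such that the projector $\Pi$ onto their span satisfies
\begin{equation}\label{eq:subspace}
\norm{\rho^{1/2}(I-\Pi)w}\le\eta\norm w
\end{equation}
for every vector $w$ of bond dimension at most $r$.
\end{lemma}
\begin{proof}
Let $\theta=\eta^2/(2nr)$. We construct isometries $V_k$ into the space of the first
$k$ sites, starting with $V_0=1$. Given $V_{k-1}$, let
\[
\rho_k=(V_{k-1}\otimes I)^\dagger\,\tr_{>k}(\rho)\,(V_{k-1}\otimes I)\enspace.
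\]
By polarization, the entries of $\rho_k$ are determined by numbers
$\bra u\tr_{>k}(\rho)\ket u$ for explicit unit MPS $u$. Each such number is the
probability that the flag shows success and that undoing the preparation of $u$ yields
the all-zero state. So we can find a Hermitian $\hat\rho_k$ with
$\norm{\hat\rho_k-\rho_k}\le\theta/2$. Let the columns of $Q_k$ be orthonormal
eigenvectors of $\hat\rho_k$ for its eigenvalues above $\theta$, and put
$V_k=(V_{k-1}\otimes I)Q_k$. We allow the set of columns to be empty. As
$\tr\rho_k\le1$, Weyl's inequality shows that $Q_k$ has at most $2/\theta$ columns. On
unit vectors orthogonal to them, the quadratic form of $\rho_k$ is at most $2\theta$.
We output the columns of $V_n$. The bounds on their number and on the bond dimension
follow from the construction.

Let $\Pi_k=V_kV_k^\dagger\otimes I$, so that
$I=\Pi_0\succeq\Pi_1\succeq\dots\succeq\Pi_n=\Pi$. The vectors
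$w_k=(\Pi_{k-1}-\Pi_k)w$ are orthogonal and sum to $(I-\Pi)w$. Since
$\Pi_{k-1}-\Pi_k$ acts on the first $k$ sites, $w_k$ has Schmidt rank at most $r$
across cut $k$. Let $P_k$ be the projector onto its left Schmidt vectors, which lie in
the subspace discarded at step $k$. Then
\[
\bra{w_k}\rho\ket{w_k}\le\norm{w_k}^2\,\tr\bigl((P_k\otimes I)\rho\bigr)
\le2r\theta\norm{w_k}^2\enspace.
\]
Hence $\norm{\rho^{1/2}(I-\Pi)w}\le\sqrt{2r\theta}\sum_k\norm{w_k}
\le\sqrt{2nr\theta}\,\norm w=\eta\norm w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Apply Lemma~\ref{lem:subspace} with $\eta=\eps^2/5$. In the basis it returns, estimate
$\Pi\rho\Pi$ by a Hermitian matrix to within $\eta$ in operator norm. Let $\hat\rho$ be
the part of the estimate that belongs to eigenvalues above $2\eta$. By Weyl's
inequality, $\hat\rho$ has rank at most $1/\eta\le m$ and trace at most $2$. The
discarded eigenvalues lie in $[-\eta,2\eta]$, so $\norm{\hat\rho-\Pi\rho\Pi}\le3\eta$.
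Let the $\ket{K_i}$ be the eigenvectors of $\hat\rho$ multiplied by the square roots of
their eigenvalues, padded with zeros.

If $w$ has bond dimension at most $r$, then \eqref{eq:subspace} gives
\[
|\bra w\rho\ket w-\bra w\Pi\rho\Pi\ket w|
=\bigl|\norm{\rho^{1/2}w}^2-\norm{\rho^{1/2}\Pi w}^2\bigr|\le2\eta\norm w^2\enspace.
\]
So $|\bra w(\rho-\hat\rho)\ket w|\le\eps^2\norm w^2$. Sum this over the components of
$X$, and use $|a-b|^2\le|a^2-b^2|$ for $a,b\ge0$.
\end{proof}

The same procedure approximately maximizes a linear functional over MPS, provided that
the answer is allowed a larger bond dimension. We say that a circuit \emph{prepares} a
vector $g$ of norm at most one if $g$ is the component of its output in which all
ancillas are zero.

\begin{lemma}\label{lem:linear}
Given a circuit that prepares a vector $g$ on a chain of $n$ sites of dimension at most
$q$, one can find an MPS $y$ with $\norm y\le1$ and bond dimension at most $4nD/\eta^2$
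such that
\[
\re\langle g|y\rangle\ge\re\langle g|w\rangle-3\eta
\]
for every $w$ of norm at most one and bond dimension at most $D$. The time is
polynomial in $n$, $q$, $D$, $1/\eta$, $\log(1/\delta)$ and the size of the circuit.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:subspace} to $\ket g\bra g$ with $r=D$. Then
$|\langle g|w\rangle|\le\norm{\Pi g}+\eta$. We know preparation circuits for $g$ and
for the basis vectors, so Hadamard tests estimate the coordinates of $\Pi g$, including
their phases. This gives $\hat g$ in the range of $\Pi$ with
$\norm{\hat g-\Pi g}\le\eta$. Let $y=\hat g/\norm{\hat g}$, or $y=0$ if $\hat g=0$. Then
$\re\langle g|y\rangle=\re\langle\Pi g|y\rangle\ge\norm{\hat g}-\eta
\ge\norm{\Pi g}-2\eta$.
\end{proof}

Next we establish the analytic properties of the objective \eqref{eq:objective}. We
give pairs $(Z,\sigma)$ the Euclidean norm $(\norm Z_2^2+\normf\sigma^2)^{1/2}$, and we
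write $\kappa=m/\eps$.

\begin{lemma}\label{lem:smooth}
The function $f$ is concave on $\cB\times\cS$, and its gradient is $\mu$-Lipschitz there
with $\mu=12\kappa^3/\eps$.
\end{lemma}
\begin{proof}
We have
\[
\dist(\sigma^{-1/2}Z)^2=\Delta^{-1}\tr\varphi(Z^\dagger\sigma^{-1}Z),\qquad
\varphi(x)=\max\{\sqrt x-1,0\}^2\enspace.
\]
The function $\varphi$ is convex and nondecreasing on $[0,\infty)$, so
$X\mapsto\tr\varphi(X)$ is convex and monotone on positive semidefinite matrices
\cite{Carlen10}. The map $(Z,\sigma)\mapsto Z^\dagger\sigma^{-1}Z$ is jointly convex in
the semidefinite order, because $X\succeq Z^\dagger\sigma^{-1}Z$ is equivalent to the
linear matrix inequality
\[
\begin{pmatrix}\sigma\otimes I&Z\\ Z^\dagger&X\end{pmatrix}\succeq0\enspace.
\]
The composition of the two maps is convex, and so $f$ is concave.

For the second claim, differentiate
$\sigma^{-1/2}=\pi^{-1}\int_0^\infty(\sigma+t)^{-1}t^{-1/2}\,dt$ under the integral and
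use $\sigma\succeq I/\kappa$. This bounds the operator norms of $\sigma^{-1/2}$ and of
its first two derivatives in unit directions by $\kappa^{1/2}$, $\frac12\kappa^{3/2}$ and
$\frac34\kappa^{5/2}$. Hence $h(Z,\sigma)=\sigma^{-1/2}Z$ and its first two derivatives
are bounded on $\cB\times\cS$ by $\kappa^{1/2}$, $2\kappa^{3/2}$ and $2\kappa^{5/2}$. The
gradient of $\dist^2$ is $2$-Lipschitz and has norm at most $2\kappa^{1/2}$ on the range
of $h$. By the chain rule, the gradient of $\dist^2\circ\,h$ has Lipschitz constant at
most $2(2\kappa^{3/2})^2+2\kappa^{1/2}\cdot2\kappa^{5/2}=12\kappa^3$.
\end{proof}

We can now find an ascent direction at any point that is given as an MPO.

\begin{lemma}\label{lem:direction}
There is an integer $r_1=\poly(N,D,1/\eps)$ with the following property. Given $K$ and
$x=(Z,\sigma)\in\cB\times\cS$, with $K$ and $Z$ in MPO form, one can find in polynomial
time a point $y=(Z',\sigma')\in\cB\times\cS$ such that $Z'$ has bond dimension at most
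$r_1$ and
\[
\nabla f(x)\cdot y\ge\nabla f(x)\cdot x'-\eps/4\qquad\text{for all }x'\in\cC\times\cS
\enspace.
\]
\end{lemma}
\begin{proof}
Let $H=\sigma^{-1/2}Z$, so that $\norm H_2\le\kappa^{1/2}$. Use Theorem~\ref{thm:clip} to
encode a stack $W$ with $\norm{W-\clip(H)}_2\le\xi$, where $\xi$ is polynomially small in
$\eps$ and is chosen small enough for the two estimates below. We treat the two
coordinates separately, and lose at most $\eps/8$ in each.

The gradient in $Z$ is $G=K-\frac2\eps\sigma^{-1/2}(H-\clip(H))$. Put
\[
\tilde G=\Bigl(K-\frac2\eps\sigma^{-1/2}H\Bigr)
+\frac{2\kappa^{1/2}}\eps\,(\kappa\sigma)^{-1/2}W\enspace.
\]
Then $\norm{G-\tilde G}_2\le2\kappa^{1/2}\xi/\eps\le\eps/32$. The term in parentheses is
an explicit MPO of $2$-norm at most $2+2\kappa/\eps$. The Choi vector of
$(\kappa\sigma)^{-1/2}W$ is prepared by applying the circuit for $W$ to one half of
$\ket\Omega$, followed by an encoding of the $m\times m$ contraction
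$(\kappa\sigma)^{-1/2}$. Taking a linear combination, we obtain a circuit that prepares
$\ket{\tilde G}/\lambda$ with $\lambda=6\kappa/\eps$. Apply Lemma~\ref{lem:linear} with
$n=N+1$ and $\eta=\eps/(48\lambda)$, and let $Z'$ be its output. The bond dimension of
$Z'$ is at most $r_1=\lceil4(N+1)D/\eta^2\rceil$, whatever the bond dimensions of $K$ and
$Z$. For every $X\in\cB$ of bond dimension at most $D$,
\[
\re\ip G{Z'}\ge\re\ip GX-3\eta\lambda-2\norm{G-\tilde G}_2\ge\re\ip GX-\eps/8\enspace.
\]
By linearity the same holds for every $X\in\cC$.

The derivative of $f$ with respect to $\sigma$ in a Hermitian direction $Y$ with
$\normf Y=1$ is
\[
-\frac2\eps\,\re\ip{H-\clip(H)}{T_YZ}\enspace,
\]
where $T_Y$ is the derivative of $\sigma^{-1/2}$ in that direction. Here $T_YZ$ is an
explicit MPO of $2$-norm at most $\kappa^{3/2}$. Its inner product with $H$ can be
computed classically, and its inner product with $W$ can be estimated by a Hadamard
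test. Doing this for an orthonormal basis of $m^2$ directions, we estimate the gradient
in $\sigma$ to within $\eps/16$ in Frobenius norm. Let $v$ be a top unit eigenvector of
the estimate. Then $\sigma'=(1-\eps)vv^\dagger+(\eps/m)I$ maximizes the estimated linear
functional on $\cS$. As $\cS$ has diameter at most $\sqrt2$, it is within $\eps/8$ of
optimal for the true one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
We run the Frank--Wolfe iteration with the fixed step $\gamma=\eps/(12\mu)$. Start from
$x_0=(0,I/m)$. Given $x_t$, let $y_t$ be the point supplied by
Lemma~\ref{lem:direction}, and put $x_{t+1}=(1-\gamma)x_t+\gamma y_t$. All iterates lie
in $\cB\times\cS$, a convex set of squared diameter at most $6$. Let
$x^*\in\cC\times\cS$ attain $f^*$. By Lemmas~\ref{lem:smooth} and~\ref{lem:direction},
\begin{align*}
f(x_{t+1})
&\ge f(x_t)+\gamma\,\nabla f(x_t)\cdot(y_t-x_t)-3\mu\gamma^2\\
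&\ge f(x_t)+\gamma\,\nabla f(x_t)\cdot(x^*-x_t)-\gamma\eps/2\\
&\ge f(x_t)+\gamma\bigl(f^*-f(x_t)\bigr)-\gamma\eps/2\enspace.
\end{align*}
Since $f(x_0)=0$ and $f^*\le\norm K_2\le2$, induction gives
$f^*-f(x_t)\le\eps/2+2(1-\gamma)^t$. This is at most $\eps$ after
$t=\lceil\gamma^{-1}\ln(4/\eps)\rceil$ steps, a number that is polynomial in $1/\eps$.
The first coordinate of every iterate is a linear combination of at most $t$ stacks of
bond dimension at most $r_1$. We may therefore take $r_0=t\,r_1$, which does not depend
on $K$, and every step runs in polynomial time.
\end{proof}

\end{document}
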